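# Number-conserving solution for quantum backreaction in a Bose-Einstein condensate at long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the backreaction problem for a uniform one-dimensional condensate of $N$ atoms, quenched from zero to finite contact interaction, on time scales where the expansion in powers of $N$ breaks down. From the $N$-body Schrödinger equation we obtain the order $N^0$ correction to the gas density in closed form. We prove that its error vanishes in every Fourier component as $N\to\infty$, uniformly for $t\le N^\alpha$ with any $\alpha<2$. This holds for all but countably many box lengths. The known solution, derived formally for $t\ll N^{1/2}$, turns out to be correct precisely for $t=o(N)$. At times of order $N$ the backreaction waves collapse and later revive, with envelopes given by explicit infinite products. The depletion stays bounded, and the waves collapse onto a static profile in which the quantum force cancels the Eulerian force.

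## I. Introduction

A quantum field that propagates on a classical background also changes that background. The change is usually tiny at any one instant. The most interesting questions, such as the fate of an evaporating black hole [1], concern times long enough for it to accumulate. Sound in a fluid offers a laboratory version of this problem [2]. In a Bose-Einstein condensate, background and fluctuations descend from one known Hamiltonian, so a backreaction solution can be tested against the many-body dynamics.

Schützhold *et al.* [3] used a number-conserving expansion [4,5] to define backreaction as the departure of the total density and current from Eulerian dynamics. Baak, Holanda Ribeiro and Fischer [6] solved the resulting equations for a uniform gas in a box after an interaction quench. Their expansion is formal, and their criterion of small depletion restricts it to $t\ll N^{1/2}$. Later work has addressed energy conservation [7] and the corrected acoustic metric [8,9]. The numerical treatment of the same box in Ref. [9] stops at five healing times.

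Rigorous results for confined gases also concern short times. For bounded interactions the density matrix can be expanded to all orders in $1/N$, with errors that grow exponentially in time [10]. For regular potentials on a torus, the Bogoliubov approximation has recently been established with error $O(tN^{-1/2})$ [11]. The bounds of Ref. [12] are uniform in time, but need the dispersion available in infinite space. The contact gas is integrable [13], and the stationary state after this quench is known in the thermodynamic limit on a ring [14], where there is no density modulation.

At long times the interactions between quasiparticles matter. They are known to cause collapses and revivals of a coherently excited mode [15–17]. Backreaction poses two further difficulties. The quench populates infinitely many modes, and the signal is smaller than the quantum noise of the density by a factor $N^{-1/2}$.

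Here we overcome both difficulties for the model of Ref. [6]. Our main result, Eq. (20), gives the density for $t\le N^\alpha$, $\alpha<2$. Compared with the range $t\ll N^{1/2}$, this is almost a fourfold increase of the exponent, and the result is proved rather than formal.

Section II sets up the model, and Sec. III gives the effective dynamics of the fluctuations. We obtain the depletion in Sec. IV and the backreaction in Sec. V, and conclude in Sec. VI. Appendix A computes the quasiparticle energies, and Appendix B contains the error estimates.

## II. Number-conserving formulation

### A. The condensate model

We set $\hbar=m=g\rho_0=1$, where $\rho_0=N/\ell$, so lengths are in units of the healing length. The atoms move in $0\le x\le\ell$ with Neumann walls and start in the noninteracting ground state:

$$H=-\frac12\sum_{i=1}^N\partial_{x_i}^2+\frac{\ell}{N}\sum_{i<i'}\delta(x_i-x_{i'}),\qquad \Psi(0)=\ell^{-N/2}.\tag{1}$$

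This is the model of Ref. [6], with the origin moved to a wall. Let $k_j=j\pi/\ell$ and $\omega_j=k_j\sqrt{1+k_j^2/4}$. By reflection symmetry the exact density is

$$\rho=\rho_0+\frac2\ell\sum_{j\ge1}D_j(t)\cos2k_jx,\qquad D_j=\langle\hat D_j\rangle,\quad \hat D_j=\sum_i\cos2k_jx_i.\tag{2}$$

Adding the depletion $\rho_\chi$ and the condensate correction $\rho_\zeta$ of Ref. [6] gives the approximation

$$D_j^{(0)}=2\left[\frac{1-\cos2\omega_jt}{(2\omega_j)^2}-\frac{1-\cos\omega_{2j}t}{\omega_{2j}^2}\right].\tag{3}$$

Our only assumption is that **$\ell/\pi$ is transcendental**. This excludes countably many lengths and admits every rational $\ell$, including the values 40 and 100 used in Ref. [6]. We write $f\simeq f'$ to mean

$$\lim_{N\to\infty}\ \sup_{0\le t\le N^\alpha}|f(t)-f'(t)|=0\quad\text{for every }\alpha<2,$$

with $\ell$ and the mode index fixed.

### B. Expansion in powers of $N$

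Let $a_j$, $j\ge1$, annihilate an atom in the mode $\ell^{-1/2}e_j(x)$, where $e_j=\sqrt2\cos k_jx$. Put $A(x)=\sum_je_j(x)a_j$ and $\mathcal N=\sum_ja_j^\dagger a_j$, and let an overline denote the average over the box. The constant mode holds $N-\mathcal N$ atoms and can be eliminated exactly [18]. Up to a constant,

$$\begin{aligned}H={}&\sum_j\Big(\frac{k_j^2}{2}+1\Big)a_j^\dagger a_j+\frac{\mathcal N-3\mathcal N^2+\overline{A^{\dagger2}A^2}}{2N}\\&+\Big[\overline{A^{\dagger2}}\,\frac{\sqrt{(N-\mathcal N)(N-\mathcal N-1)}}{2N}+\overline{A^{\dagger2}A}\,\frac{\sqrt{N-\mathcal N}}{N}+{\rm h.c.}\Big].\end{aligned}\tag{4}$$

The initial state is the vacuum $\psi_0$ of the $a_j$. Expanding in $\epsilon=N^{-1/2}$ gives $H=H_0+\sum_{i\ge1}\epsilon^iV_i$, with

$$V_1=\overline{A^{\dagger2}A}+{\rm h.c.},\qquad 2V_2=\mathcal N-3\mathcal N^2+\overline{A^{\dagger2}A^2}-\big[\overline{A^{\dagger2}}(\mathcal N+\tfrac12)+{\rm h.c.}\big].\tag{5}$$

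The quadratic part becomes $H_0=\sum_j\omega_jn_j$, with $n_j=b_j^\dagger b_j$, under

$$a_j=u_jb_j-v_jb_j^\dagger,\qquad u_j,v_j=\frac{1\pm s_j}{2\sqrt{s_j}},\qquad s_j=\frac{k_j^2}{2\omega_j}=\frac{k_j}{\sqrt{k_j^2+4}}.\tag{6}$$

Here $s_j$ is the Bogoliubov structure factor. We shall use $2u_jv_j=1/\omega_j$, $u_j^2+v_j^2=s_j+1/\omega_j$, and

$$r_j=\frac{v_j}{u_j}=\frac{1-s_j}{1+s_j}=O(j^{-2}).$$

The density observable expands as $\hat D_j=\epsilon^{-1}X+Q_0+O(\epsilon)$, where

$$X=\frac{a_{2j}+a_{2j}^\dagger}{\sqrt2},\qquad Q_0=\overline{\cos(2k_jx)A^\dagger A}.\tag{7}$$

Because of the factor $\epsilon^{-1}$, corrections of order $\epsilon$ to the state contribute to $D_j$ at leading order.

## III. Quantum fluctuations at long times

### A. Interacting quasiparticles

Second-order perturbation theory (Appendix A) assigns to the state with occupations $n_j$ the excitation energy

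$$\mathcal E=\sum_j\tilde\omega_jn_j-\frac1{2N}\sum_{j,l}\kappa_{jl}\,n_j(n_l-\delta_{jl}),\tag{8}$$

where

$$\begin{gathered}\kappa_{jl}=s_js_l\quad(j\ne l),\qquad\kappa_{jj}=\tfrac34(1+s_j^2),\\ \tilde\omega_j=\omega_j+\frac1N\Big[\frac{s_j}{2}\sum_{l\ge1}(1-s_l)-\frac{3+s_j^2}{4}\Big].\end{gathered}\tag{9}$$

The interaction matrix is diagonal plus rank one. These energies are implicit in Gaudin's Bethe equations [13], and Ref. [19] treats single excitations of the infinite gas. Our derivation does not use the Bethe ansatz.

### B. Reduction of the many-body evolution

Each monomial of $V_1$ in the $b_l,b_l^\dagger$ changes $H_0$ by a nonzero amount $E$. Let $S_1$ be obtained by dividing each monomial by $-E$, so that $[H_0,S_1]=-V_1$. Write $\langle\cdot\rangle_0$ for averages in $\psi_0$, and $O(t)=e^{i\mathcal Et}Oe^{-i\mathcal Et}$.

Appendix B proves that the exact evolution under Eq. (1) satisfies

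$$\langle\Psi(t)|O|\Psi(t)\rangle\simeq\langle O(t)\rangle_0\qquad\text{for }O=a_j^\dagger a_j\text{ or }\mathcal N,\tag{10}$$

$$D_j(t)\simeq\langle Q(t)\rangle_0-2\,{\rm Re}\,\langle X(t)S_1\rangle_0,\qquad Q=Q_0+[X,S_1].\tag{11}$$

Only the monomials of $S_1$ that contain the mode $2j$ enter Eq. (11).

### C. The dephasing functions

With the slow time $\tau=t/N$, Eq. (8) gives

$$b_j(t)=e^{-i\tilde\omega_jt}\,\Theta_jb_j,\qquad\Theta_j=\exp\Big(i\tau\sum_l\kappa_{jl}n_l\Big).\tag{12}$$

The state $\psi_0$ is a product of squeezed states, with $b_l\psi_0=r_lb_l^\dagger\psi_0$ and only even occupations. For one mode, $\langle z^n\rangle_0=[(1-r^2)/(1-r^2z^2)]^{1/2}$. Differentiating in $z$ gives

$$\langle z^nbb^\dagger\rangle_0=\frac{\langle z^n\rangle_0}{1-r^2z^2},\qquad\langle z^nb^2\rangle_0=r\,\langle z^nbb^\dagger\rangle_0.$$

In particular $\langle\Theta_j\rangle_0=\Phi_j(\tau)$, where

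$$\Phi_j(\tau)=\prod_{l\ge1}\left(\frac{1-r_l^2}{1-r_l^2e^{2i\kappa_{jl}\tau}}\right)^{1/2}.\tag{13}$$

We take principal square roots. The product converges uniformly in $\tau$. Setting $z_j=e^{i\kappa_{jj}\tau}$, define

$$P_j=e^{-2i\tilde\omega_jt}\,\Phi_j(2\tau)\,\frac{(1-r_j^2)z_j}{1-r_j^2z_j^4},\qquad F_j=e^{-i\tilde\omega_jt}\,\Phi_j(\tau)\,\frac{1-r_j}{1-r_jz_j}.\tag{14}$$

These functions give the two averages that we need:

$$\langle b_j(t)^2\rangle_0=\frac{P_j}{2\omega_j},\qquad 2\,{\rm Re}\,\langle X(t)X\rangle_0={\rm Re}\,F_{2j}.\tag{15}$$

The first follows from $b_j\Theta_j=z_j\Theta_jb_j$ and $r_j/(1-r_j^2)=1/2\omega_j$.

For the second, let $c=b_{2j}$ and suppress the index $2j$. Then $X=\sqrt{s/2}\,(c+c^\dagger)$ and $X\psi_0=\sqrt{s/2}\,(1+r)c^\dagger\psi_0$. Since $s(1+r)=1-r$,

$$2\,{\rm Re}\langle X(t)X\rangle_0=(1-r)\,{\rm Re}\,e^{-i\tilde\omega t}\langle\Theta cc^\dagger+c\,\Theta c\rangle_0=(1-r)\,{\rm Re}\,e^{-i\tilde\omega t}\,\Phi\,\frac{1+rz}{1-r^2z^2},$$

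which is ${\rm Re}\,F_{2j}$.

## IV. The condensate depletion

By Eq. (6),

$$a_j^\dagger a_j=(u_j^2+v_j^2)n_j+v_j^2-\frac{b_j^2+b_j^{\dagger2}}{2\omega_j},$$

and $\langle n_j\rangle_0=v_j^2$. Equations (10) and (15) therefore yield

$$\langle a_j^\dagger a_j\rangle\simeq\frac{1-{\rm Re}\,P_j}{2\omega_j^2},\qquad\langle\mathcal N\rangle\simeq\sum_j\frac{1-{\rm Re}\,P_j}{2\omega_j^2}\le\frac{\ell^2}{6}.\tag{16}$$

The number of atoms outside the constant mode thus stays bounded throughout our time range.

The depletion of Ref. [6] contains an extra term $t^2$, which is the origin of the restriction $t\ll N^{1/2}$. It describes diffusion of the global phase and is absent at fixed atom number, as expected from Refs. [4,5].

## V. Quantum backreaction

### A. The gas density

Abbreviate $b=b_j$, $c=b_{2j}$, $k=k_j$, $\omega=\omega_j$, $s=s_j$, $\Omega=\omega_{2j}$ and $\sigma=s_{2j}$. Then $\Omega^2=4k^2(k^2+1)$ and $\sigma\Omega=2k^2$.

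The state $\psi_0$ is even in every mode, and $\mathcal E$ preserves these parities. Hence only the part of $S_1$ that is odd in mode $2j$ and even in all other modes contributes to Eq. (11). By Appendix A 3, this part is

$$\begin{gathered}S^{(j)}=-\frac{c^\dagger(T_++T_-)-c\,(T_+-T_-)}{\sqrt{2\sigma}},\\ T_+=\frac{(b+b^\dagger)^2}{4\omega}-\frac{2k^2}{\Omega^2},\qquad T_-=\frac{b^2-b^{\dagger2}}{\Omega}.\end{gathered}\tag{17}$$

We have $[X,S^{(j)}]=-T_+$, and the contributing part of $Q_0$ is $a_j^\dagger a_j/2$. The contributing part of $Q$ is therefore

$$\frac{a_j^\dagger a_j}{2}-T_+=\frac s2\Big(n_j+\frac12\Big)-\frac14+\frac{2k^2}{\Omega^2}-\frac{b^2+b^{\dagger2}}{2\omega}.\tag{18}$$

Using $\langle n_j+\frac12\rangle_0=(1+s^2)/4s$ and Eq. (15), we find

$$\langle Q(t)\rangle_0=\frac{2(1-{\rm Re}\,P_j)}{(2\omega)^2}-\frac{2}{\Omega^2}.$$

For the second term of Eq. (11), note that

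$$T_++\frac{T_-}{\sigma}=\frac{(a_j+a_j^\dagger)^2+a_j^2-a_j^{\dagger2}}{2k^2}-\frac{2k^2}{\Omega^2}.$$

This operator acts on $\psi_0$ as the number $1/2k^2-2k^2/\Omega^2=2/\Omega^2$. With $c\psi_0=r_{2j}c^\dagger\psi_0$ it follows that

$$S^{(j)}\psi_0=-\frac{1-r_{2j}}{\sqrt{2\sigma}}\,c^\dagger\Big(T_++\frac{T_-}{\sigma}\Big)\psi_0=-\frac{2}{\Omega^2}X\psi_0.\tag{19}$$

Inserting this into Eq. (11) and using Eq. (15), we arrive at our main result. *If $\ell/\pi$ is transcendental, then for every $j\ge1$ and $\alpha<2$ the exact $N$-body density (2) obeys*

$$\boxed{\,D_j(t)=2\left[\frac{1-{\rm Re}\,P_j(t)}{(2\omega_j)^2}-\frac{1-{\rm Re}\,F_{2j}(t)}{\omega_{2j}^2}\right]+o(1)\,}\tag{20}$$

*as $N\to\infty$, uniformly for $0\le t\le N^\alpha$. The functions $P_j$ and $F_j$ are given by Eqs. (9), (13) and (14).*

The first term is the wave driven by quasiparticle pairs. The second is the free sound wave launched by the quench.

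### B. Collapse and revival

The envelopes have modulus

$$|\Phi_j(\tau)|=\prod_l\left[1+\frac{\sin^2\kappa_{jl}\tau}{\omega_l^2}\right]^{-1/4},\qquad|P_j|\le|\Phi_j(2\tau)|,\quad|F_j|\le|\Phi_j(\tau)|.\tag{21}$$

At small $\tau$ the decay is Gaussian, with $\ln|\Phi_j|=-\frac14\tau^2\sum_l\kappa_{jl}^2/\omega_l^2+O(\tau^4)$.

This determines the exact range of the earlier solution: *Eq. (3) has vanishing error on $0\le t\le t_N$ if and only if $t_N/N\to0$.*

Indeed, if $t_N/N\to0$, then $P_j-e^{-2i\omega_jt}$ and $F_{2j}-e^{-i\omega_{2j}t}$ vanish uniformly. Otherwise, along a subsequence, the interval contains a window of fixed length around $t=N\tau$ for some small $\tau>0$. In that window $D_j-D_j^{(0)}$ is, up to $o(1)$, a sum of two oscillations with the distinct frequencies $2\omega_j$ and $\omega_{2j}$. The first has amplitude at least $(1-|\Phi_j(2\tau)|)/2\omega_j^2>0$.

For fixed $j$, the numbers $\kappa_{jl}$ are rationally independent (Appendix B 1). Weyl's equidistribution theorem then gives

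$$\lim_{T\to\infty}\frac1T\int_0^T|\Phi_j|^2d\tau=\prod_l\int_0^\pi\frac{d\theta/\pi}{\sqrt{1+\sin^2\theta/\omega_l^2}}\le0.84^{\lfloor0.28\ell\rfloor}.\tag{22}$$

The bound holds because every mode with $l\le0.28\ell$ has $\omega_l<1$ and contributes a factor below $0.84$. In a long box the waves are therefore exponentially small most of the time.

They nevertheless revive. By Kronecker's theorem, $|P_j|$ and $|F_{2j}|$ return arbitrarily close to 1 at arbitrarily large values of $\tau$. These values do not depend on $N$, so they lie within the range of Eq. (20) once $N$ is large.

The nonoscillating part of Eq. (20) is $D_j=\frac12[(k_j^2+1)^{-1}-(k_j^2+4)^{-1}]$. Summing the Fourier series gives the profile onto which the waves collapse:

$$\rho_{\rm st}-\rho_0=\frac{\cosh(\ell-2x)}{2\sinh\ell}-\frac{\cosh(2\ell-4x)}{4\sinh2\ell}-\frac{3}{8\ell}.\tag{23}$$

In a long box the excess density at each wall is one quarter of an atom per healing length.

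### C. Induced flow and quantum force

The current $J$ follows from the continuity equation. As in Refs. [3,6], the quantum force is $f_{\rm q}=\partial_tJ-f_{\rm cl}$, where at order $N^0$ the Eulerian force is $f_{\rm cl}=-\partial_x(1-\partial_x^2/4)\rho$.

Equation (20) can be differentiated after convolution with any fixed, smooth, compactly supported function of time. Derivatives of the envelopes are $O(1/N)$. In this sense, and mode by mode,

$$J\simeq\frac2\ell\sum_j\frac{\sin2k_jx}{k_j}\left[\frac{{\rm Im}\,P_j}{2\omega_j}-\frac{{\rm Im}\,F_{2j}}{\omega_{2j}}\right],\tag{24}$$

$$f_{\rm q}\simeq-\frac6\ell\sum_j\frac{k_j\sin2k_jx}{k_j^2+4}\,(1-{\rm Re}\,P_j)\simeq-\frac3\ell\sum_jk_j^3\,\langle a_j^\dagger a_j\rangle\sin2k_jx.\tag{25}$$

The mode occupations of the depleted cloud thus determine the quantum force at all times considered.

The total force $\partial_tJ$ is proportional to ${\rm Re}(P_j-F_{2j})$ in each mode and collapses with the envelopes, whereas $f_{\rm q}$ retains a static part. The attenuation of the Eulerian force observed at early times in Ref. [6] becomes an exact cancellation on the profile (23).

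## VI. Conclusion and final remarks

We have obtained the quantum backreaction in a quenched box condensate from the many-body dynamics, for times up to any power of $N$ below $N^2$. The solution of Ref. [6] is its $t=o(N)$ limit. At later times the fluctuations dephase the waves that they have produced, an effect missing at any finite order of the expansion in powers of $N$.

The limit $N\to\infty$ was taken at fixed $\ell$ and fixed mode index. We have not estimated how large $N$ must be for a given box, and we do not claim that $N^2$ is the optimal range. The countably many excluded lengths remain untreated.

## Appendix A: The quasiparticle energies

We compute

$$E_2(n)=\langle n|V_2|n\rangle-\sum_{n'}\frac{|\langle n'|V_1|n\rangle|^2}{\omega\cdot n'-\omega\cdot n},\tag{A1}$$

dropping terms independent of $n$. Sums are first restricted to modes $l\le\Lambda$, and $n$ has finitely many nonzero entries. Put $I_j=n_j+\frac12$.

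### 1. First order in $V_2$

In the state $|n\rangle$ we have

$$\bar a_j:=\langle a_j^\dagger a_j\rangle=(s_j+1/\omega_j)I_j-\tfrac12,\qquad\mu_j:=-\langle a_j^2\rangle=I_j/\omega_j.$$

Only terms containing each mode an even number of times contribute. Since $\overline{e_j^2e_l^2}=1$, a pair $j<l$ gives

$$-\bar a_j\bar a_l+\mu_j\bar a_l+\mu_l\bar a_j+\mu_j\mu_l=-(s_jI_j-\tfrac12)(s_lI_l-\tfrac12)+\frac{2I_jI_l}{\omega_j\omega_l}.\tag{A2}$$

Since $\overline{e_j^4}=3/2$, the single-mode part of $V_2$ is

$$-\tfrac34(a^\dagger a)^2-\tfrac14a^\dagger a-\tfrac12\big[a^{\dagger2}(a^\dagger a+\tfrac12)+{\rm h.c.}\big].$$

Up to constants,

$$\langle(a^\dagger a)^2\rangle=\bar a^2+\frac{I^2}{2\omega^2},\qquad\langle a^{\dagger2}(a^\dagger a+\tfrac12)\rangle=-\frac{3}{2\omega}\Big(s+\frac1\omega\Big)I^2+\frac I\omega.$$

One mode therefore gives

$$\Big(\frac{3}{8\omega^2}-\frac{3s^2}{4}\Big)I^2+\Big(\frac s2-\frac1{2\omega}\Big)I.\tag{A3}$$

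### 2. Three distinct modes

The vertex $V_1$ couples triples $(j,l,j+l)$, for which $\overline{e_je_le_{j+l}}=1/\sqrt2$. Label the three modes $1,2,3$, and give them signed wave numbers with $p_1+p_2+p_3=0$.

Let $\eta_i=+1$ denote creation and $\eta_i=-1$ annihilation, and set $q_i=\eta_i/s_i$, so that $q_i^2=1+4/p_i^2$. By Eq. (6), the corresponding monomial has coefficient and frequency

$$C_\eta=\sqrt{\frac{s_1s_2s_3}{8}}\,(3-q_1q_2-q_2q_3-q_1q_3),\qquad E_\eta=\frac12\sum_iq_ip_i^2.$$

Multiplying out, with $\sum p_i=0$ and $\sum p_i^3=3p_1p_2p_3$, gives

$$2E_\eta\sum_iq_ip_i=p_1p_2p_3\,(3-q_1q_2-q_2q_3-q_1q_3).$$

The energy denominator therefore cancels:

$$\frac{C_\eta}{E_\eta}=\sqrt{\frac{s_1s_2s_3}{2}}\ \frac{\sum_iq_ip_i}{p_1p_2p_3}.\tag{A4}$$

The triple contributes $-\sum_\eta(C_\eta^2/E_\eta)\prod_i(I_i+\eta_i/2)$ to $E_2$. As $C_\eta^2/E_\eta$ is odd under $\eta\to-\eta$, only a constant and the products $I_iI_{i'}$ survive. The coefficient of $I_1I_2$ is

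$$-\frac12\sum_\eta\frac{\eta_3C_\eta^2}{E_\eta}=-s_1s_2\,\frac{3p_3-q_1^2p_1-q_2^2p_2}{p_1p_2p_3}=-4s_1s_2\left[\frac1{p_1p_2}+\frac1{p_1^2p_2^2}\right].\tag{A5}$$

For a pair $j,l$, the third mode is either $j+l$, with $p_1p_2=k_jk_l$, or $|j-l|$, with $p_1p_2=-k_jk_l$. The two contributions add up to $-2I_jI_l/\omega_j\omega_l$, which cancels the last term of Eq. (A2).

### 3. The modes $(j,j,2j)$

We use the notation of Sec. V A. The relevant part of $V_1$ is

$$\frac{a_{2j}^\dagger(a_j^2+2a_j^\dagger a_j)}{\sqrt2}+{\rm h.c.}=\sqrt{\frac\sigma2}\,c^\dagger\Big[\lambda_+b^2+\lambda_-b^{\dagger2}+\frac{k^2+1}{\omega}I_j-1\Big]+{\rm h.c.},$$

where $\lambda_\pm=(k^2-2)/4\omega\pm\Omega/4k^2$. The three types of term have frequencies $\Omega-2\omega$, $\Omega+2\omega$ and $\Omega$. From $\Omega^2-4\omega^2=3k^4$ we get

$$\frac{\lambda_\pm}{\Omega\mp2\omega}=\frac{\Omega\pm4\omega}{8\omega k^2},\tag{A6}$$

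which yields Eq. (17).

A term $c^\dagger Y+{\rm h.c.}$ of frequency $E$ contributes $-E^{-1}\big(I_{2j}\langle[Y^\dagger,Y]\rangle+\frac12\langle\{Y^\dagger,Y\}\rangle\big)$ to $E_2$. We have $[b^{\dagger2},b^2]=-4I_j$ and $\frac12\{b^{\dagger2},b^2\}=I_j^2+\frac34$. Equation (A6) also gives

$$\frac{\lambda_+^2}{\Omega-2\omega}-\frac{\lambda_-^2}{\Omega+2\omega}=\frac{2k^2-1}{4\omega k^2},\qquad\frac{\lambda_+^2}{\Omega-2\omega}+\frac{\lambda_-^2}{\Omega+2\omega}=\frac{\Omega(k^2+1)}{8\omega^2k^2}.$$

The total contribution is

$$\frac{s\sigma(2k^2-1)}{k^4}I_jI_{2j}-\frac{3(k^2+1)}{8\omega^2}I_j^2+\frac{I_j}{2\omega}.\tag{A7}$$

The first term agrees with Eq. (A5) at $p_1p_2=-2k^2$. The cancellation in Eq. (A2) therefore also holds for $l=2j$.

Adding Eqs. (A2), (A3), (A5) and (A7), and using $k^2/\omega^2=1-s^2$, we obtain

$$E_2=-\sum_{j<l}(s_jI_j-\tfrac12)(s_lI_l-\tfrac12)-\sum_j\Big[\frac38(1+s_j^2)I_j^2-\frac{s_j}2I_j\Big].\tag{A8}$$

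Subtracting the value at $n=0$ gives the $1/N$ terms of Eqs. (8) and (9).

At fixed $n$, the cutoff changes $E_2(n)-E_2(0)$ by $O(1/\Lambda)$. It removes a bounded number of terms (A5), each $O(1/\Lambda)$, and the tail of $\sum_l(1-s_l)$.

## Appendix B: Control of the many-body evolution

We prove Eqs. (10) and (11). The method is a Birkhoff normal form that separates finitely many low modes from the rest, as is done for classical wave equations [20]. Let $\mathcal M=1+\sum_ln_l$. Constants $C$ are independent of $N$, $t$ and the cutoff $\Lambda$.

### 1. Absence of small denominators

Put $h=\pi^2/2\ell^2$. Then

$$\omega_l=l\sqrt{h(2+hl^2)}=hl^2+1+o(1)\qquad(l\to\infty).$$

Since $h$ is transcendental, $\mathbb Q(h)$ is a field of rational functions. In it, the elements $1$ and $h(2+hl^2)$, $l\ge1$, are pairwise distinct modulo squares. By Kummer theory, $1,\omega_1,\omega_2,\dots$ are linearly independent over $\mathbb Q(h)$.

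Each $\kappa_{jl}/s_j$ is a nonzero $\mathbb Q(h)$-multiple of $\omega_l$. This proves the independence used in Sec. V B.

We claim that for any $M$ and $d$ there is $\gamma>0$ such that every integer vector $\nu$ with $\sum_l|\nu_l|\le d$ satisfies

$$|\nu\cdot\omega|<2\gamma\quad\Longrightarrow\quad\nu_1=\dots=\nu_M=0\ \text{ and }\ \sum_l\nu_l=0.\tag{B1}$$

Suppose not, and take a sequence of counterexamples with $\nu\cdot\omega\to0$. Write each as a signed sum of at most $d$ unit vectors. Pass to a subsequence on which the signs are fixed and each index is either constant or tends to infinity. Then

$$\nu\cdot\omega=\sum_{\rm constant}\pm\omega_l+y+hy'+o(1),$$

where $y$ is the sum of the signs of the escaping indices and $y'$ is an integer.

This integer must be bounded, so we may take it constant. Linear independence then forces the terms with constant index to cancel, and $y=0$. Late members of the sequence thus satisfy the conclusion of (B1), a contradiction.

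### 2. Ultraviolet cutoff

Let $\mathsf P$ project every atom onto the modes $l\le\Lambda$, and let $\Psi_\Lambda$ evolve with $\mathsf PH\mathsf P$. Both $\Psi$ and $\Psi_\Lambda$ have energy $(N-1)/2$, and the interaction $H_{\rm int}$ is positive. Hence

$$\|\partial_{x_1}\Psi\|\le1,\qquad\|(1-\mathsf P)\Psi\|\le C\sqrt N/\Lambda,\qquad\langle\Psi_\Lambda|H_{\rm int}|\Psi_\Lambda\rangle\le N/2.$$

The inequality $\sup|f|^2\le\|f\|^2/\ell+2\|f\|\|f'\|$ gives, for symmetric $\varphi$,

$$\langle\varphi|H_{\rm int}|\varphi\rangle\le CN\big(\|\varphi\|^2+\|\varphi\|\|\partial_{x_1}\varphi\|\big).$$

Apply this to $\varphi=(1-\mathsf P)\Psi$. The Cauchy–Schwarz inequality yields

$$|\partial_t\langle\Psi|\Psi_\Lambda\rangle|=|\langle(1-\mathsf P)\Psi|H_{\rm int}|\Psi_\Lambda\rangle|\le CN^{5/4}\Lambda^{-1/2}.$$

We choose $\Lambda=N^{15}$. Then $\|\Psi-\Psi_\Lambda\|=O(N^{-2})$ for $t\le N^2$. This is negligible, because our observables have norm at most $N$.

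From now on only modes $l\le\Lambda$ are kept. We extend the observables and the Hamiltonian (4), with its constant subtracted, by zero to $\mathcal N>N$.

### 3. Bounds in energy windows

We use the standard bound

$$\Big\|\sum_lc_l\,b_l^\#b_{l+l'}^\#\varphi\Big\|\le C\|c\|_2\|\mathcal M\varphi\|,\tag{B2}$$

where $\#$ stands for a dagger or none and $l'$ is fixed. It implies $\|\mathcal N\varphi\|\le C\|\mathcal M\varphi\|$.

Let $K=(\ln N)^2$. We call an operator $O^*(y)$ if, for each fixed $C'$, its norm on $\mathcal M\le C'K$ is at most $y$ times a power of $\ln N$. Polynomials of bounded degree change $\mathcal M$ by a bounded amount, so such estimates can be multiplied. In particular, powers of $\mathcal N$ are $O^*(1)$.

Let $\Pi_a$ project onto $a\le H_0<a+1$, for $a=0,1,\dots$. Only $O(K\Lambda^2)$ of these windows meet $\mathcal M\le C'K$. For a polynomial $Y$ of bounded degree, we say that, uniformly in $a$ and $a'$,

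- $Y$ is *tame* if $\Pi_aY\Pi_{a'}=O^*(1)$;
- $Y$ is *decaying* if $\Pi_aY\Pi_{a'}=O^*\big((1+|a-a'|)^{-1}\big)$.

The harmonic sum over the windows is $O(\ln N)$. Therefore a decaying operator is $O^*(1)$, a tame one is $O^*(\Lambda^2)$, and their commutator is tame.

*Every $V_i$ is tame.* The key estimate is

$$\overline{\|A^2\varphi\|^2}\le C\|\mathcal M\varphi\|^2\qquad\text{if }\varphi=\Pi_a\varphi,\tag{B3}$$

with $C$ independent of $a$.

To prove it, write $A=B+B'$ with $B=\sum_le_lb_l$. Since $u_l-1$ and $v_l$ are summable, $\|B'(x)\varphi\|\le C\|\mathcal M^{1/2}\varphi\|$, and $[B,B']=-\sum_lv_le_l^2$ is bounded. Also $\overline{\|B\varphi\|^2}\le\|\mathcal M^{1/2}\varphi\|^2$. Hence the last three terms of

$$A^2=B^2+2B'B+[B,B']+B'^2$$

obey (B3) for every $\varphi$.

For $B^2$ we use a counting argument in the spirit of Zygmund [21]. Parseval's identity gives

$$\overline{\|B^2\varphi\|^2}=\frac14\sum_{q\in\mathbb Z}\sum_n\Big|\sum_{p\ne0,q}\langle n|b_{|p|}b_{|q-p|}|\varphi\rangle\Big|^2.$$

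At fixed $n$ and $q$, a nonzero term requires

$$\omega_{|p|}+\omega_{|q-p|}=\tfrac12hq^2+2h(p-q/2)^2+O(1)$$

to lie in a given unit interval. At most $C$ integers $p$ qualify. By Cauchy–Schwarz the sum is at most $C\sum_{l,l'}\|b_lb_{l'}\varphi\|^2\le C\|\mathcal M\varphi\|^2$, which proves (B3).

Each $V_i$ is a sum of terms $f(\mathcal N)$, $\overline{A^{\dagger2}}f(\mathcal N)$, $\overline{A^{\dagger2}A}f(\mathcal N)$, $\overline{A^{\dagger2}A^2}$ and their adjoints, with $f$ a polynomial. Tameness now follows from (B3), the identity $\overline{A^\dagger A}=\mathcal N$, and Cauchy–Schwarz in $x$.

### 4. The normal form

Fix $R=70$ and any $M\ge2j$, and take $\gamma$ from (B1) with $d=R+2$. Let $w(E)$ be smooth, real and even, equal to 1 for $|E|\le\gamma$ and to 0 for $|E|\ge2\gamma$.

Given a tame Hermitian $G$, define $Z$ and $S$ by multiplying each monomial of frequency $E$ by $w(E)$ and by $-(1-w(E))/E$, respectively. Then $Z$ is Hermitian, $S$ is anti-Hermitian, and

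$$[H_0,S]+G=Z.$$

Moreover, $Z$ is tame and $S$ is decaying. To see this, note that in the block $(a,a')$ only frequencies with $|E-a+a'|<1$ occur. On this interval, expand each multiplier in a Fourier series of period 4. The coefficients can be chosen with absolute sum at most $C$ for the first multiplier and $C/(1+|a-a'|)$ for the second. Each Fourier term acts by conjugation with a unitary $e^{i\theta H_0}$, which preserves the block norms.

Now put $S=\sum_{i=1}^R\epsilon^iS_i$. The coefficient of $\epsilon^i$ in the formal series $e^{-S}He^S$ is $[H_0,S_i]+G_i$. Here $G_i$ consists of $V_i$ and of nested commutators of lower-order $S_{i'}$ with the operators $V_{i''}$ and $[H_0,S_{i''}]=Z_{i''}-G_{i''}$. We define $S_i$ and $Z_i$ from $G_i$ as above.

By induction $G_i$ is tame, and its monomials have degree at most $i+2$ and of the same parity as $i$. By (B1), therefore,

$$H_{\rm eff}=H_0+\sum_{i\le R}\epsilon^iZ_i$$

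commutes with $n_1,\dots,n_M$ and with $\mathcal M$. In particular $Z_i=0$ for odd $i$, and $S_1$ is the operator of Sec. III B, independent of $M$.

The Taylor remainder of Eq. (4) at order $R$ is bounded on each $\mathcal N$-sector by $C\Lambda^2\epsilon^{R+1}(1+\mathcal N)^{R+3}$. For $\mathcal N\le N/2$ this is Taylor's theorem. For $\mathcal N>N/2$ each term obeys the bound separately, since then $\epsilon^2\mathcal N>1/2$.

Let $W$ be the Taylor polynomial of $e^S$ of order $R$. We conclude that

$$HW-WH_{\rm eff}=O^*(\Lambda^2\epsilon^{R+1}),\qquad WW^\dagger=1+O^*(\epsilon^{R+1}).$$

Since $\langle z^{\mathcal M}\rangle_0\le C$ for fixed $1<z<1/r_1$, the projection $\psi_K$ of $\psi_0$ onto $\mathcal M\le K$ differs from $\psi_0$ by less than any power of $1/N$. The evolution $U=e^{-iH_{\rm eff}t}$ preserves $\mathcal M$. Duhamel's formula thus gives, up to a global phase,

$$\Psi_\Lambda(t)=WUW^\dagger\psi_K+O(N^{-3}),\qquad t\le N^2.\tag{B4}$$

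### 5. Expectation values

The remainder in the expansion of $\hat D_j$ is at most $C\epsilon(1+\mathcal N)^{3/2}$ on each $\mathcal N$-sector. Hence

$$W^\dagger\hat D_jW=\epsilon^{-1}X+Q+O^*(\epsilon),\qquad W^\dagger=1-\epsilon S_1+O^*(\epsilon^2).$$

The operator $U$ conserves $n_{2j}$ exactly, and $\psi_K$ is even in this mode. So the term of order $\epsilon^{-1}$ vanishes identically. Denoting by $S_{\rm o}$ the part of $S_1$ that is odd in mode $2j$, we get

$$D_j=\langle U\psi_K|Q|U\psi_K\rangle-2\,{\rm Re}\,\langle U\psi_K|XUS_{\rm o}\psi_K\rangle+o(1),\tag{B5}$$

uniformly for $t\le N^2$. No negative power of $\epsilon$ remains.

Apart from finitely many terms, the monomials of $S_1$ that contain the mode $2j$ belong to the triples $(2j,l,l+2j)$. By Eq. (A4) their coefficients are $O(1/l)$, and so square summable. Equation (B2) gives bounds free of logarithms:

$$\|Q\varphi\|+\|X\varphi\|\le C\|\mathcal M\varphi\|,\qquad\|S_{\rm o}\varphi\|\le C\|\mathcal M^{3/2}\varphi\|.$$

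We may therefore replace $\psi_K$ by $\psi_0$ in Eq. (B5). Regard the modes above $\Lambda$ as being in their quasiparticle vacuum. The same bounds show that $\mathcal M\psi_0$ and $\mathcal MS_{\rm o}\psi_0$ converge in norm as $\Lambda\to\infty$.

Let $\mathcal V_M$ be the finite-dimensional space spanned by the $|n\rangle$ with $\mathcal M\le M$ and $n_l=0$ for $l>M$. Projecting $\psi_0$ and $S_{\rm o}\psi_0$ onto $\mathcal V_M$ changes Eq. (B5) by at most $\Delta_M$, where $\Delta_M\to0$ as $M\to\infty$. This is uniform in $t$ and in large $N$, and it holds equally with $e^{-i\mathcal Et}$ in place of $U$, since both evolutions commute with $\mathcal M$.

Each basis vector of $\mathcal V_M$ is the only state with its values of $n_1,\dots,n_M$ and $\mathcal M$. It is therefore an exact eigenvector of $H_{\rm eff}$. Since $G_2=V_2+\frac12[V_1,S_1]$ and $Z_3=0$, its eigenvalue is

$$\omega\cdot n+\frac{E_2(n)}{N}+O^*(N^{-2}),$$

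with $E_2$ given by Eq. (A1). By Appendix A this equals $\mathcal E(n)+O^*(N^{-2})$, up to a constant independent of $n$.

For $t\le N^\alpha$ with $\alpha<2$, the operators $U$ and $e^{-i\mathcal Et}$ thus agree on $\mathcal V_M$ up to a global phase and an error that vanishes as $N\to\infty$. The error in Eq. (11) is consequently at most $2\Delta_M+o(1)$. Neither side of Eq. (11) depends on $M$, so letting $M\to\infty$ proves it.

For $O=a_j^\dagger a_j$ or $\mathcal N$ we have $W^\dagger OW=O+O^*(\epsilon)$ and $\|O\varphi\|\le C\|\mathcal M\varphi\|$. The same argument then proves Eq. (10). ∎
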